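\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Examples}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\wK}{\widetilde K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{slk}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The universal order one invariant in all oriented $3$-manifolds]{The universal order one invariant of framed knots in all oriented $3$-manifolds}
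\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov found a formula for the universal order one Vassiliev invariant of framed knots in oriented $S^1$-bundles over oriented surfaces other than the sphere and the torus. We remove the restrictions on the manifold.

For every oriented $3$-manifold we describe the group of values of the universal invariant by explicit generators and relations. The relations come from embedded spheres, from Seifert submanifolds with nonorientable base, and from flat summands. For a closed irreducible manifold that is not flat, the group is the sum of a free Abelian group and a finite cyclic group, whose order we determine. We express the invariant through a Heegaard diagram in every compact manifold, and by closed formulas in all Seifert fibered spaces. We also show that Chernov's invariant is not universal in any nontrivial bundle over the torus.
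\end{abstract}

\maketitle

\section{Main Results}

\subsection{Introduction}
All manifolds and maps are smooth, and $M$ is a connected oriented $3$-manifold, not necessarily compact. By a \emph{framed curve} we mean an immersion of $S^1=\R/\Z$ into the interior of $M$ together with a transverse vector field. Embedded framed curves are called \emph{knots} and are considered up to isotopy.

In~\cite{Ch03} Chernov constructed a state sum $I$ for knots in an oriented $S^1$-bundle over an oriented surface $F\ne S^2$. He proved that for $F\neq S^2,S^1\times S^1$ it separates any two knots that are separated by some order one invariant, and he remarked that the same holds in the $3$-torus. The earlier state sums of~\cite{Ch99} are defined in Seifert fibered spaces as well, but are not universal.

In a general manifold a universal invariant can be obtained by counting the crossing changes in a homotopy, modulo the counts for all closed homotopies. This approach goes back to Kalfagianni~\cite{Ka}, Kirk and Livingston~\cite{KL1}, and Vassiliev~\cite{Va}. Kosanovi\'c~\cite{Ko} identified the result with the Dax invariant and gave formulas for the contribution of $\pi_2$. The difficulty is to find the counts for the closed homotopies. Kirk and Livingston~\cite{KL2} determined when they cause no obstruction for the invariants that come from classes in $H^1(M;\Z/n)$. Schneiderman~\cite{Sch} traced the indeterminacy of his closely related concordance invariants to spheres and tori. He disposed of the tori when $M$ contains neither $S^1$-bundles over nonorientable surfaces nor certain Seifert spaces with nonvertical tori. Chernov~\cite{Ch05} treated the affine self-linking numbers in a similar way. Our reduction to spheres and Seifert manifolds follows these papers.

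Here we find all the relations, over $\Z$ and with no hypothesis on $M$ (Theorem~\ref{relations}). For compact irreducible manifolds with empty or toroidal boundary this determines the group of values (Theorem~\ref{structure}). The group can have torsion of any order, already for $S^1$-bundles. We then give formulas for the invariant in all compact manifolds (Theorem~\ref{heegaard}) and in all Seifert fibered spaces (Theorems~\ref{seifert} and~\ref{spherical}). The last two theorems cover every oriented $S^1$-bundle over every surface, orientable or not.

Two limitations should be noted. For a general reducible manifold we obtain a presentation of the group of values but not its isomorphism type. Also, the formula of Theorem~\ref{heegaard}, unlike those for Seifert spaces, requires writing a word as a product of conjugates of relators.

\subsection{Construction of the invariant}
Fix a connected component $\F$ of the space of framed curves and a knot $K_0\in\F$. Put $\pi=\pi_1(M,K_0(0))$, let $\gamma\in\pi$ be the class of $K_0$, and let $Z$ be the centralizer of $\gamma$.

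Let $L\in\F$ have exactly one transverse double point. A resolution of it is \emph{positive} if the tangent to the first strand, the tangent to the second strand, and the vector from the second strand to the first form a positive basis. Write $L^+$ and $L^-$ for the two resolutions. An invariant $v$ with values in an Abelian group has \emph{order at most one} if $v(L^+)-v(L^-)$ is unaffected by crossing changes of $L$ away from its double point.

As in~\cite{Ch03}, let $\B$ be the set of pairs $(a,b)\in\pi\times\pi$ with $ab$ conjugate to $\gamma$, modulo simultaneous conjugation and exchange of $a$ and $b$. The two loops of $L$ define its \emph{label} $[L]\in\B$. We write $[a,b]$ for the class of a pair and abbreviate
\[
[a]=[a,a^{-1}\gamma].
\]
Every label has this form, and
\begin{equation}\label{equal}
[a]=[a']\iff a'\text{ is conjugate to $a$ or to $\gamma a^{-1}$ by an element of }Z.
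\end{equation}

\begin{defin}[of $W$]
For a generic path $\lambda$ in $\F$, let $\delta(\lambda)\in\Z[\B]$ be the sum of the labels of its crossing changes. A passage from $L^-$ to $L^+$ is counted with the sign $+$, and the opposite passage with the sign $-$. Let $R\subset\Z[\B]$ be the subgroup formed by the values of $\delta$ on closed paths, and put $U=\Z[\B]/R$. For a knot $K\in\F$ define $W(K)\in U$ to be the class of $\delta(\lambda)$, where $\lambda$ is a generic path from $K_0$ to $K$.
\end{defin}

The next statement is essentially known, see \cite{Ka,KL1,Ko,Va}. A proof in our setting is included in Section~\ref{pfuniversal}.

\begin{prop}\label{universal}
The invariant $W$ has order at most one and takes every value in $U$. Every invariant $v$ of order at most one with values in an Abelian group $\mathcal A$ equals $v(K_0)+\phi\circ W$ for a unique homomorphism $\phi\colon U\to\mathcal A$.
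\end{prop}

It remains to find $R$, and to compute $W(K)$ without following a path.

\begin{rem}
A crossing change at a kink has label $[1]$ and amounts to two twists of the framing. So $v$ is independent of the framing exactly when $\phi([1])=0$. Thus everything below applies to unframed knots, with $U$ replaced by $U/\langle[1]\rangle$.
\end{rem}

\subsection{The group of values}\label{values}
We use the following notation for an oriented Seifert fibered manifold $N$ with infinite fundamental group; see~\cite{Sc83}. Its universal cover is $X\times\R$ with the product orientation, where $X$ is a simply connected oriented surface and the vertical lines cover the fibers. Deck transformations map vertical lines isometrically to vertical lines, and the class $f$ of a regular fiber acts as the upward shift by $1$. The group $\Gamma=\pi_1(N)/\langle f\rangle$ acts properly on $X$. The image of $a$ in $\Gamma$ is denoted by $\bar a$.

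Define $w(a)=\pm1$ by $afa^{-1}=f^{w(a)}$. If $w(a)=-1$, then $\bar a$ reverses the orientation of $X$ and has no fixed point. If $N$ is compact and its base orbifold is Euclidean or hyperbolic, we take $X$ to be a convex subset of the corresponding plane, with $\Gamma$ acting by isometries.

Say that an oriented $3$-manifold $N$ \emph{occurs} in $M$ if we are given an orientation preserving embedding into $M$ of $N$ with finitely many balls removed. In Definitions~\ref{fiberrel} and~\ref{flatrel} the letter $\gamma$ also denotes any element of $\pi_1(N)$ whose image in $\pi$ is conjugate to $\gamma$. For $a\in\pi_1(N)$ the symbol $[a]$ is then the image of $[a,a^{-1}\gamma]$ in $\B$.

\begin{defin}[sphere relations]\label{sphererel}
Let $S\subset M$ be an embedded oriented sphere or disk. Let $c$ be a loop freely homotopic to $\gamma$ that crosses $S$ transversally at points $x_0,\dots,x_r$, of which $x_0$ is marked. Put $\eps_j=1$ if the orientation of $S$ followed by the tangent to $c$ at $x_j$ is positive, and $\eps_j=-1$ otherwise. The points $x_0$ and $x_j$ cut $c$ into two arcs. Joining $x_0$ to $x_j$ inside $S$ turns these arcs into a pair of loops, with label $b_j\in\B$; we put $b_0=[1]$. Define
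\[
\{c,S\}=\sum_{j=0}^r\eps_jb_j .
\]
When $S$ is a sphere, $\{c,S\}$ is called a \emph{sphere relation}.
\end{defin}

\begin{defin}[fiber relations]\label{fiberrel}
Let a compact Seifert manifold $N$ with Euclidean or hyperbolic base occur in $M$. Suppose that $\gamma=g^kf^l$ in $\pi_1(N)$, where $k>0$, $w(g)=1$, and $\bar g$ has infinite order. Let $\ell\colon\R\to X$ be an axis of $\bar g$, parametrized so that $\bar\gamma\ell(t)=\ell(t+1)$.

Let $E$ be the set of orientation reversing $\bar a\in\Gamma$ such that $\bar a\ell$ crosses $\ell$ transversally at a point $\ell(t)=\bar a\ell(s)$ with $s<t<s+1$. Put $\eps(\bar a)=\sign\det(\ell'(t),\bar a\ell'(s))$. The group $\langle\bar g\rangle$ acts on $E$ by conjugation with finitely many orbits. Define
\[
\rho=\frac12\sum_{\bar a\in E/\langle\bar g\rangle}\eps(\bar a)\bigl([a]+[fa]\bigr),
\]
where $a$ is any lift of $\bar a$. The element $\gcd(k,l)\,\rho$ is called a \emph{fiber relation}. It is zero if the base of $N$ is orientable.
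\end{defin}

\begin{defin}[flat relations]\label{flatrel}
Let a closed flat manifold $N$ occur in $M$, let $\Lambda\subset\pi_1(N)$ be its lattice of translations, and suppose that $\gamma\in\Lambda$. Every $a\in\pi_1(N)\setminus\Lambda$ is a screw motion. Let $n_a$ be the primitive vector of $\Lambda$ that points in the direction in which $a$ moves its axis. For $\zeta\in\Lambda$ the \emph{flat relation} is
\[
\theta(\zeta)=\frac12\sum_a\det(\gamma,\zeta,n_a)\,[a].
\]
The sum runs over the finitely many $\Lambda$-conjugacy classes of $a\notin\Lambda$ with $n_a=n_{a^{-1}\gamma}$, and determinants are taken in a positive basis of $\Lambda$.
\end{defin}

The elements $\rho$ and $\theta(\zeta)$ turn out to have integer coefficients.

\begin{thm}\label{relations}
For every oriented $3$-manifold $M$ and every component $\F$, the group $R$ is generated by the sphere, fiber and flat relations.

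The spheres may be restricted to any family that generates $\pi_2(M)$ as a $\pi$-module. If $Z$ is cyclic, the sphere relations alone generate $R$.
\end{thm}

We prove Theorem~\ref{relations} in Section~\ref{pfrelations}.

Now let $M$ be compact and irreducible with empty or toroidal boundary, and fix a fibration of each Seifert piece of its JSJ decomposition. Call $\gamma$ \emph{exceptional} if, after conjugation, it has the form $g^kf^l$ of Definition~\ref{fiberrel} in one of these pieces, with $Z=\langle g,f\rangle$ and $E\ne\emptyset$. The last condition says that $\ell$ is crossed by its image under some orientation reversing element of $\Gamma$.

\begin{thm}\label{structure}
Let $M$ be compact and irreducible with empty or toroidal boundary.
\begin{enumerate}
\item Suppose that $M$ is not a closed flat manifold. If $\gamma$ is not exceptional, then $U=\Z[\B]$. If $\gamma$ is exceptional, then $R$ is generated by $m\rho$, where $m$ is the largest integer such that $\gamma$ is an $m$-th power in $\pi$. In this case $U$ is the direct sum of $\Z/m$ and a free Abelian group.
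\item Suppose that $M$ is a closed flat manifold. If $\gamma$ is a translation, then $R=\theta(\Lambda)$, a group of rank at most two. Otherwise $U=\Z[\B]$.
\end{enumerate}
\end{thm}

\begin{cor}\label{torus}
Let $M$ be a nontrivial oriented $S^1$-bundle over the torus. Then every component $\F$ contains two knots that have the same invariant $I$ of~\cite{Ch03} and are separated by a $\Z$-valued order one invariant.
\end{cor}

Both statements are proved in Section~\ref{pfstructure}.

\begin{ex}
(a) Let $M=S^1\times S^2$ and $\gamma=f^n$ with $n>0$, where $f$ generates $\pi$. By Theorem~\ref{relations}, $R$ is generated by $[1]+[f]+\dots+[f^{n-1}]$. The coefficient of $[1]$ is one, so $U$ is free.

(b) Let $M$ be an oriented $S^1$-bundle over a closed nonorientable hyperbolic surface, and let $\bar a\in\Gamma$ reverse orientation. The geodesics $\ell$ that are crossed by $\bar a\ell$ form a nonempty open set, so one of them is an axis. Let $\bar h$ generate its stabilizer. Put $g=h$ if $w(h)=1$ and $g=h^2$ otherwise. Then $\gamma=(gf)^m$ is exceptional, and the torsion subgroup of $U$ is $\Z/m$. For $m>1$ there are therefore knots that are separated by a $\Z/m$-valued order one invariant, but by no order one invariant with values in a torsion free group. So an invariant with values in $\Z[\B]$, as in~\cite{Ch03}, cannot be universal here.
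\end{ex}

\subsection{Formulas for the invariant}
In each of the three theorems below the right hand side lies in $\Z[\B]$, and $W(K)$ is its class in $U$.

\subsubsection*{Compact manifolds}
Let $\Sigma$ be an oriented Heegaard surface of a compact manifold $M$. After an isotopy, $K$ and $K_0$ are given by diagrams on $\Sigma$ with the blackboard framing. Let $C$ and $C_0$ be their projections to $\Sigma$. Put
\[
\wri(K)=\sum_d\eps_d[K_d],
\]
where $d$ runs over the crossings, $\eps_d$ is the sign of $d$, and $K_d$ is obtained from $K$ by turning $d$ into a double point. For thickened surfaces such sums are due to Fiedler~\cite{Fi}; see also~\cite{GV}.

The homomorphism $\pi_1(\Sigma)\to\pi$ is onto, and its kernel is normally generated by boundaries of compressing disks. So, up to conjugation, $C$ is a product of conjugates of such boundaries and of $C_0$. In other words, there are oriented compressing disks $D_1,\dots,D_p$ and generic loops $c_1,\dots,c_p$ on $\Sigma$, with $c_i$ crossing $\partial D_i$ at its base point, such that up to free homotopy on $\Sigma$
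\[
C_0\simeq c_1,\qquad \partial D_i\cdot c_i\simeq c_{i+1}\quad(i<p),\qquad \partial D_p\cdot c_p\simeq C.
\]
Extend each $D_i$ slightly through $\Sigma$ and mark the base point of $c_i$, so that $\{c_i,D_i\}$ is defined.

\begin{thm}\label{heegaard}
For every compact oriented $M$,
\[
W(K)=\frac12\Bigl(\wri(K)-\wri(K_0)+\sum_{i=1}^p\{c_i,D_i\}\Bigr).
\]
\end{thm}

The last sum can be chosen once for each free homotopy class of loops on $\Sigma$. See Section~\ref{pfheegaard} for the proof.

\subsubsection*{Seifert spaces with infinite fundamental group}
Let $M$ be such a space, compact or not, with the notation of Section~\ref{values}. We may assume that $K_0$ and $K$ have the following properties, which are achieved by an isotopy.
\begin{itemize}
\item Their projections to the base are immersions that miss the cone points, have only transverse double points, and have no double point at the parameter $0$.
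\item They coincide, with their framings, near a short arc $[-\eta,\eta]$, and both represent $\gamma\in\pi$.
\item Their lifts $\wK_0$ and $\wK$ to $X\times\R$ that start at the base point have framings pointing upwards on $[\eta,1-\eta]$.
\end{itemize}
Let $C_0,C\colon[0,1]\to X$ be the projections of the lifts, and put $y_0=C(0)$.

Choose an element in each coset of $\langle f\rangle$, taking $1$ in the trivial coset. There is a unique function $\Psi\colon\pi\to\Z[\B]$ that vanishes on the chosen elements and satisfies
\begin{equation}\label{psi}
\Psi(a)-\Psi(f^{-1}a)=[a].
\end{equation}

A double point $d$ of the projection of $K$ to the base has parameters $0<s<t<1$. Let $a_d\in\pi$ be the unique element such that $a_d\wK(s)$ lies vertically below $\wK(t)$ at distance less than $1$. Put $\eps_d=\sign\det(C'(t),\bar a_dC'(s))$.

Let $P\subset X$ consist of the orbit $\Gamma y_0$ and the points with nontrivial stabilizer. For $y=\bar ay_0$ put
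\[
\mu(y)=\begin{cases}\Psi(a)+\Psi(f^{-1}\gamma a^{-1})&\text{if }w(a)=w(\gamma),\\
\Psi(a)-\Psi(\gamma a^{-1})&\text{if }w(a)\neq w(\gamma).\end{cases}
\]
By \eqref{equal} and \eqref{psi} this does not change when $a$ is replaced by $fa$. If the stabilizer of $y$ has order $q>1$, let $e_y\in\pi$ be the element that shifts the line over $y$ upwards by $1/q$, and put
\[
\mu(y)=-\sum_{j=1}^{q-1}\Psi(e_y^{-j}).
\]

The interior of $X$ is a plane or a sphere. In the second case delete a point outside $C\cup C_0\cup P$ to obtain a plane. Let $\ind(y)$ be the winding number around $y$ of the cycle $C-C_0$, restricted to $[\eta,1-\eta]$. Let $\rot(K)\in\Z$ be the total turning of the tangent of $C$ minus that of $C_0$, measured in full turns. Define
\[
V(K)=\sum_d\eps_d\Psi(a_d)+\sum_{y\in P}\ind(y)\,\mu(y)+\frac12\rot(K)\,[1].
\]

\begin{thm}\label{seifert}
In every oriented Seifert fibered space with infinite fundamental group, $W(K)=V(K)-V(K_0)$.
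\end{thm}

The proof occupies Section~\ref{pfseifert}.

\subsubsection*{Seifert spaces with finite fundamental group}
These are the quotients $M=S^3/\pi$ with $\pi\subset SO(4)$ acting freely~\cite{Sc83}. Here $U=\Z[\B]$ by Theorem~\ref{structure}, and the formula is a variant of the crossing formula for linking numbers.

Let $n$ be the order of $\gamma$, and let $\wK\colon\R/n\Z\to S^3$ be a lift of $K$ with $\wK(t+1)=\gamma\wK(t)$. Choose a point $v\in S^3$ in general position with respect to $K$ and $K_0$. Say that $x$ lies \emph{over} $y$ if $x$ is on the shortest arc from $y$ to $v$. For $a\ne1,\gamma$ let $\cro_a(K)$ be the number of pairs $(s,t)$ with $0\le s<n$ and $s<t<s+1$ such that $\wK(t)$ lies over $a\wK(s)$, counted with the usual crossing signs.

An element $a\neq1$ has no positive eigenvalue. So we can define a path $Q_a$ from $-a^{-1}v$ to $v$ by normalizing the vector $(u-(1-u)a)^{-1}v$, $0\le u\le1$. For $a\ne1,\gamma$ the chain
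\[
Y_a=\sum_{j=0}^{n-1}\gamma^j\bigl(Q_a-Q_{a\gamma^{-1}}\bigr)
\]
is a cycle, and it does not depend on the knot. Let $\slk(K)$ be $1/|\pi|$ times the linking number of the full preimage of $K$ in $S^3$ with its push-off along the framing. Define
\[
V(K)=\frac12\slk(K)\,[1]+\frac1{2n}\sum_{a\neq1,\gamma}\Bigl(\cro_a(K)-\frac1n\lk(\wK,Y_a)\Bigr)\bigl([a]-[1]\bigr).
\]

\begin{thm}\label{spherical}
In every spherical space form, $W(K)=V(K)-V(K_0)$.
\end{thm}

This is proved in Section~\ref{pfspherical}.

\section{Proofs}

\subsection{Proof of Proposition~\ref{universal}}\label{pfuniversal}
By the Smale--Hirsch $h$-principle~\cite{Gr}, the space of framed curves is weakly homotopy equivalent to the free loop space of the oriented frame bundle of $M$. The same holds for arcs with fixed ends. Since $M$ is parallelizable, this bundle is $M\times SO(3)$. In particular, a component $\F$ is determined by a free homotopy class in $M$ and an element of $\pi_1(SO(3))=\Z/2$. One twist of the framing changes the latter.

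We have $W(L^+)-W(L^-)=[L]$, so $W$ has order at most one. By pushing a finger along a suitable path, one can make on any knot a crossing change with any label and either sign. Hence $W$ is onto, and $\phi$ is unique.

Let $v$ have order at most one. It suffices to show that $v(L^+)-v(L^-)$ depends only on $[L]$. The resulting homomorphism on $\Z[\B]$ then vanishes on $R$ and gives $\phi$.

Let $L_1,L_2\in\F$ have the same label. After an isotopy of $L_1$ they coincide, with framings, near the two preimages of the double point, and the corresponding complementary arcs are homotopic with fixed ends. For each of the two arcs, the obstruction to a homotopy through framed immersed arcs lies in $\Z/2$. The two obstructions are equal, because both curves are in $\F$. Turning the framing once around near one preimage of the double point changes both. So we may assume that both vanish. A generic homotopy of the arcs then takes $L_1$ to $L_2$ by isotopies and crossing changes away from the double point, and these preserve $v(L^+)-v(L^-)$.\qed

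\subsection{Proof of Theorem~\ref{relations}}\label{pfrelations}
Lift a path $K_\tau$, $0\le\tau\le1$, to maps $\wK_\tau\colon\R\to\widetilde M$ with $\wK_\tau(t+1)=\gamma\wK_\tau(t)$. Each crossing change appears twice among the solutions $(a,s,t,\tau)$ of
\begin{equation}\label{crossing}
\wK_\tau(t)=a\wK_\tau(s),\qquad a\in\pi,\quad 0\le s<1,\quad s<t<s+1 .
\end{equation}
Its label is $[a]$. Its sign is that of the Jacobian of $\wK_\tau(t)-a\wK_\tau(s)$ with respect to $(s,t,\tau)$, in positive local coordinates.

Thus $\delta$ is an intersection number. Since the curves are immersed, in a compact family the two preimages of a double point stay apart. So a generic homotopy of paths gives a compact oriented cobordism of the sets of crossing changes, along which the label is constant. Therefore $\delta$ is a homomorphism $\pi_1(\F)\to\Z[\B]$.

Write $LM$ for the free loop space. By the $h$-principle, $\pi_1(\F)=\pi_1(LM,K_0)\times\Z/2$. As $\Z[\B]$ is torsion free, $\delta$ factors through the first factor. Evaluation at $0$ gives an exact sequence
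\begin{equation}\label{exact}
\pi_2(M)\longrightarrow\pi_1(LM,K_0)\longrightarrow Z\longrightarrow1 .
\end{equation}
A closed path maps to the element $\zeta$ that takes its initial lift to its final lift. We call $\zeta$ its \emph{track}. Any two $\gamma$-equivariant maps $\R\to\widetilde M$ are equivariantly homotopic, so we may compute $\delta$ on loops based at any convenient knot in $\F$.

If $\pi_2(M)=0$, then \eqref{exact} identifies $\pi_1(LM,K_0)$ with $Z$, and we write $\delta(\zeta)$. Rotating the parameter shows that $\delta(\gamma)=0$. If $N$ occurs in $M$, a loop of curves in $N$ can be pushed off the deleted balls. Its $\delta$ in $M$ is then the image of its $\delta$ in $N$.

\begin{lem}\label{vanish}
An element $\zeta\in Z$ is the track of a loop of knots, which has $\delta=0$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma=1$;
\item[(b)] $\gamma$ and $\zeta$ lie in a cyclic subgroup, or in the image of the fundamental group of an embedded torus;
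\item[(c)] $M$ is Seifert fibered, $\gamma$ is a power of $f$, and $w(\zeta)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put the knot in a small ball and carry the ball around $\zeta$.

(b) Put the knot in a solid torus whose core generates the cyclic subgroup, or in a collar of the torus. Then use the action of $S^1$ or of $S^1\times S^1$ on this neighborhood.

(c) Put the knot in the solid torus over a small disk of the base. Carry the disk along the orientation preserving loop $\bar\zeta$, away from the cone points, so that it returns by the identity. Lift this motion to the solid torus and rotate each fiber back into place. The track is $\zeta f^j$ for some $j$, and rotating the solid torus removes $f^j$.
\end{proof}

\begin{lem}\label{spherelem}
Every sphere relation lies in $R$. The relations of a family of spheres that generates the $\pi$-module $\pi_2(M)$ generate $\delta(\pi_2(M))$.
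\end{lem}

\begin{proof}
Take $c$ and $S$ as in Definition~\ref{sphererel}, with $S$ oriented so that $\eps_0=1$. Represent $c$ by a knot in $\F$ that meets a collar $S\times[-1,1]$ in the segments $x_j\times[-1,1]$. The space of framed arcs in the collar with the same ends as $x_0\times[-1,1]$ has fundamental group $\pi_2(S^2\times SO(3))=\Z$. Move this segment along a generator and keep the rest of the knot fixed.

The moving arc sweeps out a sphere of degree $\pm1$ over $S$. So, for one of the two generators, it crosses the $j$-th segment algebraically $\eps_j$ times for every $j\neq0$. These crossing changes have label $b_j$, because the collar is simply connected. The crossings of the arc with itself contribute $\kappa[1]$, where the integer $\kappa$ does not depend on $M$ or $c$. To find $\kappa$, take a circle in $S^3$ that meets the equator twice. There $\delta=0$ by \eqref{exact}, so $\kappa-1=0$. Hence our loop has $\delta=\{c,S\}$.

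The Abelian group $\pi_2(M)$ is generated by the spheres of the family, joined to the base point by arbitrary paths. Given such a path, push a finger of $K_0$ along it and through the sphere. The corresponding element of $\pi_2(M)$ then maps in \eqref{exact} to a loop of the kind just considered, or to its inverse.
\end{proof}

\begin{lem}\label{fiberlem}
In the manifold $N$ of Definition~\ref{fiberrel} we have $\delta(f)=k\rho$ and $\delta(g)=-l\rho$. The map $\bar a\mapsto\bar\gamma\bar a^{-1}$ induces a free involution of $E/\langle\bar g\rangle$ that preserves $\eps$.
\end{lem}

\begin{proof}
Choose a knot whose lift $\wK$ projects to a curve $C$ that is $C^1$-close to $\ell$ and lies strictly on one side of it. Shifting $\wK$ upwards by $\tau$ gives a loop with track $f$. If $w(a)=1$, then $a$ commutes with the shifts and \eqref{crossing} has no solution.

Let $w(a)=-1$. A solution requires $C(t)=\bar aC(s)$, and only finitely many $\bar a$ need to be considered. Neither $\bar a$ nor $\bar\gamma^{-1}\bar a$ has a fixed point, so $t$ is not close to $s$ or to $s+1$. If $\bar a\ell=\ell$, then $\bar a$ exchanges the two sides of $\ell$ and there is no solution. So for $C$ close enough to $\ell$, the solutions of $C(t)=\bar aC(s)$ with $s<t<s+1$ correspond to the elements of $E$, with the signs $\eps(\bar a)$.

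For each of them the two strands move in opposite directions, and their difference in height grows by $2$. This gives two solutions of \eqref{crossing}, both of sign $\eps(\bar a)$, with consecutive lifts of $\bar a$. Since $faf^{-1}=f^2a$ and $f$ commutes with $\gamma$, their labels are $[a]$ and $[fa]$. Conjugation by $\bar g$ preserves signs and labels and adds $1/k$ to $s$. So every orbit in $E$ has exactly $k$ elements with $0\le s<1$. Thus $\delta(f)=k\rho$. Now $0=\delta(\gamma)=k\delta(g)+l\delta(f)$ gives $\delta(g)=-l\rho$.

If $\bar a\in E$ has parameters $(s,t)$, then $\bar\gamma\bar a^{-1}\in E$ has parameters $(t,s+1)$. The sign is the same, since the two tangent vectors are exchanged and the orientation is reversed. The square of this map is conjugation by $\bar\gamma$. If $\bar\gamma\bar a^{-1}=\bar g^j\bar a\bar g^{-j}$, then $t=s+j/k$. The orientation reversing element $\bar g^{-j}\bar a$ would then fix $\ell(s)$, which is impossible.
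\end{proof}

\begin{lem}\label{flatlem}
Let $N$ be a closed flat manifold and let $\zeta$ commute with $\gamma\neq1$. If both are translations, then $\delta(\zeta)=-\theta(\zeta)$. Otherwise $\delta(\zeta)=0$.
\end{lem}

\begin{proof}
If $\gamma$ or $\zeta$ is not a translation, then $\langle\gamma,\zeta\rangle$ preserves its axis and acts on that line freely and properly. So the group is cyclic, and Lemma~\ref{vanish} applies.

Let both be translations, and put $\wK_\tau=\wK+\tau\zeta$. Translations $a$ give no solutions of \eqref{crossing}. Let $a(x)=Ax+x_a$ with $A\neq1$. Its $\Lambda$-conjugates have the same label and are obtained by adding elements of $(1-A)\Lambda$ to $x_a$. So the solutions for the whole conjugacy class are the zeros of the map
\[
(\R/\Z)^2\times[0,1]\longrightarrow\R^3/(1-A)\Lambda\cong T^2\times\R,\qquad (s,\tau,t-s)\longmapsto\wK_\tau(t)-a\wK_\tau(s).
\]
Here the coordinate on the factor $\R$ is the component in the direction $n_a$. On the boundary torus $t=s$ this coordinate is a negative constant, minus the advance of $a$ along its axis. On the torus $t=s+1$ it is the advance of $a^{-1}\gamma$ in the direction $n_a$. So the algebraic number of zeros is $0$ unless $n_{a^{-1}\gamma}=n_a$. In that case it is the degree of the induced map of tori.

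This map takes the two circles to $(1-A)\gamma$ and $(1-A)\zeta$. Since $1-A$ induces an orientation preserving isomorphism $\Lambda/\Z n_a\to(1-A)\Lambda$, the degree is $\det(\gamma,\zeta,n_a)$. Passing to the order $(s,t,\tau)$ reverses the sign. Summing over the conjugacy classes gives $2\delta(\zeta)=-2\theta(\zeta)$.
\end{proof}

\begin{lem}\label{cases}
Let $N$ be a compact Seifert manifold with Euclidean or hyperbolic base that is not a closed flat manifold. Let $\gamma$ and $\zeta$ generate a subgroup $\Z^2$ of $\pi_1(N)$. Then this subgroup meets $\langle f\rangle$ nontrivially. Moreover, either $\delta(\zeta)=0$, or $\gamma=g^kf^l$ as in Definition~\ref{fiberrel} and $\zeta\in\langle g,f\rangle$.
\end{lem}

\begin{proof}
If the intersection were trivial, then $\gamma^2$, $\zeta^2$ and $f$ would generate $\Z^3$. Then $N$ would be closed and flat~\cite{Sc83}. So $\gamma$ and $\zeta$ commute with a nontrivial power of $f$, and $w(\gamma)=w(\zeta)=1$. If $\bar\gamma=1$, then $\delta(\zeta)=0$ by Lemma~\ref{vanish}(c).

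Let $\bar\gamma\neq1$. The group $\langle\bar\gamma,\bar\zeta\rangle$ is Abelian of rank one. A nontrivial element of finite order in it would be a rotation, and its unique fixed point would be fixed by this infinite group. That contradicts properness. So the group is infinite cyclic, and we let $\bar g$ be the generator of which $\bar\gamma$ is a positive power.
\end{proof}

We also use two classical facts about compact oriented $3$-manifolds. First, $\pi_2$ is generated as a $\pi_1$-module by embedded spheres \cite[Proposition 3.12]{Ha}. The second is the Torus Theorem: if the manifold is irreducible with incompressible or empty boundary, then every $\pi_1$-injective map of a torus into it is homotopic into a compact Seifert fibered submanifold of codimension zero. See \cite{JS,Jo} for Haken manifolds and \cite{Sc80,CJ,Ga} for the remaining ones.

\begin{proof}[End of the proof of Theorem~\ref{relations}]
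All the listed relations lie in $R$, by Lemmas~\ref{spherelem}, \ref{fiberlem} and~\ref{flatlem}. The assertion about cyclic $Z$ follows from \eqref{exact} and Lemmas~\ref{vanish}(b) and~\ref{spherelem}. Lemma~\ref{spherelem} also shows that the spheres can be restricted as stated.

It remains to express $\delta$ of any loop through the relations. A loop in $\F$ lies in a compact submanifold, and the relations of that submanifold map to relations of $M$. So we may assume that $M$ is compact. By \eqref{exact} and Lemma~\ref{spherelem}, it suffices to find for each $\zeta\in Z$ one loop with track $\zeta$ whose $\delta$ is a combination of the relations. By Lemma~\ref{vanish} we may assume that $\gamma\ne1$ and that $Z$ is not cyclic.

Cut $M$ along spheres and compressing disks. This presents $\pi$ as the free product of a free group and of groups $\pi_1(M_i)$. Each $M_i$ occurs in $M$ and is compact and irreducible with incompressible or empty boundary. In a free product, a noncyclic centralizer of a nontrivial element is conjugate into a factor. So we may assume that $M=M_i$. Then $\pi_2(M)=0$.

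If $\pi$ is finite, then $\delta(\zeta)=0$ because $\Z[\B]$ is torsion free. Otherwise $\pi$ is torsion free, and $\langle\gamma,\zeta\rangle$ is cyclic or $\Z^2$. In the cyclic case $\delta(\zeta)=0$. In the other case the Torus Theorem moves the loop into a compact Seifert manifold $N$. Its base is Euclidean or hyperbolic, since $\pi_1(N)$ contains $\Z^2$. If $N$ is closed and flat, Lemma~\ref{flatlem} applies. If not, Lemmas~\ref{cases} and~\ref{fiberlem} show that $\delta(\zeta)$ is zero or an integer multiple of $\gcd(k,l)\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{structure} and Corollary~\ref{torus}}\label{pfstructure}
Here $\pi_2(M)=0$, so $R=\delta(Z)$. Statement (2) follows from Lemmas~\ref{vanish}(a) and~\ref{flatlem} and the equality $\theta(\gamma)=0$.

For (1), suppose that $R\neq0$. Then $\gamma\neq1$, and $Z$ is infinite and not cyclic. By the centralizer theorem of Jaco--Shalen and Johannson, in the form of \cite[Theorem 1.1]{Fr}, after conjugation one of the following holds: $Z$ is the group of a JSJ torus or a boundary torus, or $Z$ is the centralizer of $\gamma$ in the group of a Seifert piece $N$. Lemma~\ref{vanish}(b) excludes the first possibility.

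Apply Lemma~\ref{cases} to an element on which $\delta$ does not vanish. We see that $\bar\gamma$ has infinite order and that $f\in Z$. By the same lemma, for every $\zeta\in Z$ the group $\langle\gamma,\zeta\rangle$ is cyclic or meets $\langle f\rangle$ nontrivially. Either way a nonzero power of $\zeta$ lies in $\langle\gamma,f\rangle$. Hence $\delta(f)\neq0$.

If some $\zeta\in Z$ had $w(\zeta)=-1$, we would get $\delta(f)=\delta(\zeta f\zeta^{-1})=-\delta(f)$. So the image of $Z$ in $\Gamma$ preserves orientation. Its elements commute with $\bar\gamma$ and have powers in $\langle\bar\gamma\rangle$, so they are translations along an axis of $\bar\gamma$. The image is therefore infinite cyclic. Thus $Z=\langle g,f\rangle$ and $\gamma=g^kf^l$ with $k>0$. Since $k\rho=\delta(f)\neq0$, the set $E$ is nonempty, and $\gamma$ is exceptional.

Conversely, let $\gamma$ be exceptional. By Lemma~\ref{fiberlem}, $R$ is generated by $\gcd(k,l)\rho$. All roots of $\gamma$ lie in $Z\cong\Z^2$, so $\gcd(k,l)=m$.

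The group $\langle\bar g\rangle$ acts freely on $E$, and conjugation by $f$ multiplies a lift of an element of $E$ by $f^2$. So the terms in the sum for $2\rho$ correspond bijectively to the $Z$-conjugacy classes of elements lying over $E$. By \eqref{equal} and the involution of Lemma~\ref{fiberlem}, every label that occurs in this sum occurs exactly twice, both times with the same sign. Thus $\rho\ne0$ and its nonzero coefficients are $\pm1$. So $\rho$ belongs to a basis of $\Z[\B]$, and (1) follows.\qed

\begin{proof}[Proof of Corollary~\ref{torus}]
The manifold is not flat and its base is orientable, so $U=\Z[\B]$. By the crossing change formula of~\cite{Ch03}, we have $I(K)-I(K_0)=G(W(K))$, where
\[
G[a]=2\bigl([af]-2[a]+[af^{-1}]\bigr).
\]
Choose a noncentral $\zeta\in Z$; if $\gamma$ is not central, we can take $\zeta=\gamma$. Choose $a$ that does not commute with $\zeta$. Then $\zeta a\zeta^{-1}=af^{\pm p}$ with $p>0$, so $[af^{j+p}]=[af^j]$ for all $j$. The nonzero element $\sum_{j=0}^{p-1}[af^j]$ therefore lies in the kernel of $G$. By Proposition~\ref{universal} it equals $W(K)$ for some knot $K$. Then $I(K)=I(K_0)$, while the coefficient of $[a]$ in $W$ separates $K$ from $K_0$.
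\end{proof}

\subsection{Proof of Theorem~\ref{heegaard}}\label{pfheegaard}
The sum $\wri$ is unchanged by the framed Reidemeister moves on $\Sigma$, and a positive crossing change with label $b$ adds $2b$ to it. So along a generic path of framed curves in the collar of $\Sigma$, the increment of $\wri$ is $2\delta$. By the $h$-principle, two knots from $\F$ that lie in the collar and are homotopic there can be joined by such a path.

Choose a knot $K_i\in\F$ with a diagram on $c_i$, adding a kink away from $\partial D_i$ if necessary. Place a copy of $\partial D_i$ in the collar, on the side of $K_i$ on which $D_i$ lies. Let $K_i'$ be the band sum of $K_i$ with this copy, along a flat band next to the marked point $x_0$. The band fits in a corner at $x_0$ whose two sides are coherently oriented. The surface framing of $\partial D_i$ is its disk framing, so $K_i'$ is isotopic to $K_i$ in $M$ as a framed knot. Its projection is homotopic to $\partial D_i\cdot c_i$.

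The crossings of $K_i$ keep their signs and labels in $K_i'$. There is one new crossing at each point $x_j$ where $c_i$ meets $\partial D_i$. It has label $b_j$; in particular, the crossing at $x_0$ is a kink.

We claim that the sign of this crossing is $-\eps_j$. Let $\nu$ be the positive normal to $\Sigma$ and let $r$ be the tangent to $\partial D_i$. If $D_i$ lies above $\Sigma$, it is oriented by $(-\nu,r)$. Then $\eps_j=-\sign\det(r,c_i')$, while the crossing has the sign of $\det(r,c_i')$. If $D_i$ lies below $\Sigma$, both signs are reversed. Hence
\[
\wri(K_i')-\wri(K_i)=-\{c_i,D_i\}.
\]

Now join $K_0$ to $K_1$, each $K_i'$ to $K_{i+1}$, and $K_p'$ to $K$ inside the collar. Together with the isotopies from $K_i$ to $K_i'$, this gives a path from $K_0$ to $K$ with
\[
2\delta=\wri(K)-\wri(K_0)+\sum_i\{c_i,D_i\}.\qed
\]

\subsection{Proof of Theorem~\ref{seifert}}\label{pfseifert}
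It suffices to find one path from $K_0$ to $K$ for which $\delta=V(K)-V(K_0)$.

The framed arcs $\wK$ and $\wK_0$ differ in $\pi_1(SO(3))$ by $\rot(K)$ modulo $2$. As both knots are in $\F$, the number $\rot(K)$ is even. Adding two small counterclockwise kinks of opposite writhe is a framed isotopy, and it increases $\rot(K)$ by $2$. The two new double points have $\eps_d=1$, and $a_d$ equals $1$ for one and $f^{-1}$ for the other. They contribute $\Psi(1)+\Psi(f^{-1})=-[1]$, so $V$ does not change. Clockwise kinks are treated in the same way, with all signs reversed. Thus we may assume that $\rot(K)=0$.

By the Whitney--Graustein theorem, $C_0$ and $C$ are now regularly homotopic in the plane by a homotopy supported in $[\eta,1-\eta]$. Interpolate the heights linearly, keep the framing vertical there, and perturb the resulting path to be generic. Along it $V$ can change only at the following events.

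\smallskip
\emph{Self-tangencies and triple points of the projection.} A self-tangency creates or removes two double points with the same $a_d$ and opposite signs. A triple point changes none of the $a_d$ or $\eps_d$. So $V$ does not change.

\smallskip
\emph{Crossing changes.} Suppose that $\wK(t)$ rises through $a\wK(s)$. This is a crossing change with label $[a]$ and sign $\eps_d$. The element $a_d$ changes from $f^{-1}a$ to $a$. By \eqref{psi}, $V$ increases by $\eps_d[a]$.

\smallskip
\emph{A point $C(u)$ passes through a point $y\in\Gamma y_0$.} Reversing time if necessary, we may assume that a double point with parameters $(0^+,u)$ turns into one with parameters $(u,1^-)$. Let $a,\eps$ and $a',\eps'$ be their elements and signs, so that $y=\bar ay_0$.

The point $\wK(u)$ lies between $a\wK(0)$ and $fa\wK(0)$. Apply $\gamma a^{-1}$, which takes $a\wK(0)$ to $\wK(1)$. If $w(\gamma a^{-1})=1$, we find $a'=f^{-1}\gamma a^{-1}$ and $\eps'=-\eps$. If $w(\gamma a^{-1})=-1$, we find $a'=\gamma a^{-1}$ and $\eps'=\eps$. In both cases the first sum in $V$ changes by
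\[
\eps'\Psi(a')-\eps\Psi(a)=-\eps\mu(y).
\]
If $\eps=1$, then $\bar aC'(0)$ points to the left of $C'(u)$, so $y$ passes from the right of the moving strand to its left. If $\eps=-1$, it passes from left to right. Thus $\ind(y)$ increases by $\eps$, and $V$ does not change.

\smallskip
\emph{A point $C(u)$ passes through a point $y$ with stabilizer of order $q>1$.} Suppose that $\ind(y)$ increases by one. Take a complex coordinate centered at $y$ in which the stabilizer acts by rotations. The only double points affected have $s<t$ close to $u$, and $\bar a_d$ is a nontrivial element of the stabilizer.

For each such element $\bar a$, these double points are the zeros of $C(t)-\bar aC(s)$ in a small half-disk bounded by the line $t=s$. The local degree of a zero is $\eps_d$. On the line $t=s$ the function equals $(1-\bar a)C(s)$, a nonzero complex multiple of $C(s)$. So its winding number along the boundary of the half-disk increases by one, and so does the algebraic number of zeros.

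Since $\wK(s)$ and $\wK(t)$ are close to each other and to the line over $y$, the corresponding elements $a_d$ are $e_y^{-1},\dots,e_y^{-(q-1)}$. Hence the first sum in $V$ increases by $\sum_{j=1}^{q-1}\Psi(e_y^{-j})=-\mu(y)$. Again $V$ does not change.

\smallskip
The total increment of $V$ is therefore $\delta$.\qed

\subsection{Proof of Theorem~\ref{spherical}}\label{pfspherical}
Take a generic path $K_\tau$ from $K_0$ to $K$ that lifts to a path between the chosen lifts. Fix $a\neq1,\gamma$ and put
\[
V_a=\cro_a-\tfrac1n\lk(\wK_\tau,Y_a).
\]
We first show that $V_a$ does not change between crossing changes.

Let $A$ be the annulus $\{s\le t\le s+1\}/(n,n)\Z$, oriented by $(s,t)$. On an interval $[\tau_0,\tau_1]$ without crossing changes, the vector
\[
\Xi(s,t,u,\tau)=u\,\wK_\tau(t)-(1-u)\,a\wK_\tau(s)\in\R^4
\]
never vanishes. So $\Xi/|\Xi|$ maps $A\times[0,1]\times[\tau_0,\tau_1]$ to $S^3$, and the algebraic number of preimages of $v$ in the boundary is zero. By genericity there are none on the faces $u=0$ and $u=1$.

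On a face where $\tau$ is constant, the preimages are the crossings counted by $\cro_a$. Project along $v$ to $T_vS^3$. Then $\partial_u\Xi$ points radially away from $v$, that is, downwards. Modulo this direction, $\partial_t\Xi$ is a positive multiple of the tangent to the upper strand, and $\partial_s\Xi$ is a negative multiple of the tangent to the lower strand. So the local degree in $(s,t,u)$ is minus the crossing sign. The face $\tau=\tau_1$ enters the oriented boundary with the sign $-$, and the face $\tau=\tau_0$ with the sign $+$. It follows that the increment of $\cro_a$ is minus the algebraic number of preimages in $\partial A\times[0,1]\times[\tau_0,\tau_1]$.

The face $t=s$ is oriented by $(s,u,\tau)$. The preimages in it are the solutions of $\wK_\tau(s)=Q_a(u)$. The operator $u-(1-u)a$ has positive determinant, so the local degree is the sign of
\[
\det(\partial_s\wK,-Q_a',\partial_\tau\wK).
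\]
This is minus the sign with which a passage of $\wK$ through $Q_a$ changes a linking number. The face $t=s+1$ has the opposite orientation, and on it $a$ is replaced by $a\gamma^{-1}$.

Thus the increment of $\cro_a$ is the algebraic number of passages of $\wK_\tau$ through $Q_a-Q_{a\gamma^{-1}}$. Since $\wK_\tau$ is invariant under $\gamma$, this number is $1/n$ times the increment of $\lk(\wK_\tau,Y_a)$. So $V_a$ does not change.

Now consider a crossing change with sign $\eps$ and label $b$. It increases $\slk$ by $2\eps$. It gives $2n$ solutions $(a,s,t)$ of $\wK(t)=a\wK(s)$ with $(s,t)$ in the interior of $A$, and all of them have $[a]=b$. If $b=[1]$, they all have $a\in\{1,\gamma\}$, and $V$ increases by $\eps[1]$. If $b\neq[1]$, each of them increases the corresponding $V_a$ by $\eps$, and $V$ increases by $\eps[1]+\eps(b-[1])=\eps b$. Therefore $V(K)-V(K_0)$ equals $\delta$ of the path.\qed

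\begin{thebibliography}{99}

\bibitem{CJ} A. Casson, D. Jungreis, \emph{Convergence groups and Seifert fibered $3$-manifolds}, Invent. Math. 118 (1994), 441--456.

\bibitem{Ch99} V. Chernov (Tchernov), \emph{Shadows of wave fronts and Arnold--Bennequin type invariants of fronts on surfaces and orbifolds}, Amer. Math. Soc. Transl. (2) 190 (1999), 153--184.

\bibitem{Ch03} V. Chernov, \emph{The universal order one invariant of framed knots in most $S^1$-bundles over orientable surfaces}, Algebr. Geom. Topol. 3 (2003), 89--101.

\bibitem{Ch05} V. Chernov, \emph{Framed knots in $3$-manifolds and affine self-linking numbers}, J. Knot Theory Ramifications 14 (2005), 791--818.

\bibitem{Fi} T. Fiedler, \emph{A small state sum for knots}, Topology 32 (1993), 281--294.

\bibitem{Fr} S. Friedl, \emph{Centralizers in $3$-manifold groups}, RIMS K\^oky\^uroku 1747 (2011); arXiv:1205.2386.

\bibitem{Ga} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992), 447--510.

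\bibitem{GV} S. Grishanov, V. Vassiliev, \emph{Fiedler type combinatorial formulas for generalized Fiedler type invariants of knots in $M^2\times\R^1$}, Topology Appl. 156 (2009), 2307--2316.

\bibitem{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Ha} A. Hatcher, \emph{Notes on basic $3$-manifold topology}, Cornell University.

\bibitem{JS} W. Jaco, P. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem{Jo} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Ka} E. Kalfagianni, \emph{Finite type invariants for knots in $3$-manifolds}, Topology 37 (1998), 673--707.

\bibitem{KL1} P. Kirk, C. Livingston, \emph{Type 1 knot invariants in $3$-manifolds}, Pacific J. Math. 183 (1998), 305--331.

\bibitem{KL2} P. Kirk, C. Livingston, \emph{Knot invariants in $3$-manifolds and essential tori}, Pacific J. Math. 197 (2001), 73--96.

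\bibitem{Ko} D. Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

\bibitem{Sch} R. Schneiderman, \emph{Algebraic linking numbers of knots in $3$-manifolds}, Algebr. Geom. Topol. 3 (2003), 921--968.

\bibitem{Sc80} P. Scott, \emph{A new proof of the annulus and torus theorems}, Amer. J. Math. 102 (1980), 241--277.

\bibitem{Sc83} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Va} V. Vassiliev, \emph{On invariants and homology of spaces of knots in arbitrary manifolds}, Amer. Math. Soc. Transl. (2) 185 (1998), 155--182.

\end{thebibliography}

\end{document}
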